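\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\textsc{OPT}}
\newcommand{\srpt}{\textsc{SRPT}}
\newcommand{\fast}{\textsc{Fast}}
\newcommand{\plan}{\textsc{Plan}}
\newcommand{\alg}{\textsc{Follow}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1:}}
\newcommand{\final}{\medskip\noindent\textbf{Final Analysis:}}

\begin{document}
\title{Online Scheduling on Identical Machines beyond SRPT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shortest-Remaining-Processing-Time (\srpt) is the standard rule for minimizing total flow time on $m$ identical machines. Fox and Moseley proved that it is $(1+\eps)$-speed $\frac4\eps$-competitive. To our knowledge, no algorithm was known to achieve a ratio $o(1/\eps)$, even on two machines.

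For every fixed $m$, we give a deterministic $(1+\eps)$-speed algorithm with ratio $O(\eps^{-2/3}\log^{5/3}\frac1\eps)$. A new algorithm is necessary: for every $m\ge2$, the ratio of \srpt\ is $\Omega(1/\eps)$. We also prove a lower bound of $\Omega(\eps^{-1/2})$ for all randomized online algorithms. Finally, for arbitrary $m$, we lower the ratio of \srpt\ to $1+\frac1{5\eps}$ and show that it is $1$-competitive at speed $1.53$. The best previous speed was $2-\frac1m$.
\end{abstract}

\section{Introduction}

A scheduler with $m$ identical machines must serve jobs without knowing which jobs will come next. Job $j$ appears at its release time $r_j$ and needs $p_j$ units of processing. It may be preempted and migrated, but it cannot use two machines at once. If it is completed at time $C_j$, its \emph{flow time} is $C_j-r_j$. The objective is to minimize the total flow time.

The algorithm \srpt\ runs the $m$ jobs that are closest to completion. It is optimal for $m=1$ \cite{Sch68}. For $m\ge2$ no online algorithm has a constant competitive ratio \cite{LR07}, so it is customary to give the algorithm faster machines \cite{KP00}. An algorithm is \emph{$s$-speed $c$-competitive} if its cost on machines of speed $s$ is at most $c$ times the optimal cost on machines of speed $1$.

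Fox and Moseley \cite{FM11} proved that \srpt\ is $(1+\eps)$-speed $\frac4\eps$-competitive. Our main result improves the dependence on $\eps$ by a polynomial factor.

\begin{theorem}\label{thm:main}
For every fixed $m$ and every $0<\eps\le\frac12$, there is a deterministic online algorithm that is $(1+\eps)$-speed $O(\eps^{-2/3}\log^{5/3}\frac1\eps)$-competitive for total flow time on $m$ identical machines.
\end{theorem}

The weakness of \srpt\ is that it leaves machines idle. Release jobs of sizes $1,1,2$ on two machines. An offline schedule is done at time $2$, when \srpt\ still has almost a unit of work. A stream of small jobs at full load can keep this leftover waiting for about $1/\eps$ time. The stream can itself consist of smaller copies of the example.

Our algorithm runs long jobs first as long as the backlog of short jobs stays moderate. It imitates a simulated schedule that may occasionally run a job too fast, and it makes up the missing work later. The following theorem shows that \srpt\ cannot match this algorithm, and that some power of $1/\eps$ is unavoidable.

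\begin{theorem}\label{thm:lower}
Let $m\ge2$ and $0<\eps\le\frac1{60}$. With speed $1+\eps$, the competitive ratio of \srpt\ is $\Omega(1/\eps)$, and that of every randomized online algorithm is $\Omega(\eps^{-1/2})$. The constants are absolute.
\end{theorem}

The constant in Theorem~\ref{thm:main} depends on $m$. We therefore also sharpen the bound of \cite{FM11} for arbitrary $m$, with a leading constant that is twenty times smaller.

\begin{theorem}\label{thm:srpt}
For all $m$ and all $\eps>0$, \srpt\ is $(1+\eps)$-speed $(1+\frac1{5\eps})$-competitive. It is $s$-speed $1$-competitive for every $s\ge1.53$.
\end{theorem}

Fox and Moseley asked for the least speed that permits a ratio of $1$. Theorem~\ref{thm:srpt} improves the known upper bound on this speed for every $m\ge3$.

\medskip\noindent{\bf Related Work:}
Without extra speed, \srpt\ has the optimal logarithmic ratio, as shown by Leonardi and Raz \cite{LR07}. Phillips et al.\ \cite{PSTW02} proved that it is $1$-competitive at speed $2-\frac1m$, and that no online algorithm is $1$-competitive below speed $\frac{22}{21}$. Torng and McCullough \cite{TM08} obtained the ratio $1/s$ for $s\ge2-\frac1m$. Chekuri et al.\ \cite{CGKK04} gave the first algorithms with a bounded ratio at speed $1+\eps$, and Bussema and Torng \cite{BT06} analyzed greedy rules at this speed. Anand, Garg and Kumar \cite{AGK12} obtained $O(1/\eps)$ even for weighted flow time on unrelated machines.

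We borrow several ideas. Our longest-first rule is the level algorithm of Muntz and Coffman \cite{MC70}. Our lower bounds nest a variant of the gadget in \cite{LR07}. Copies at decreasing scales and streams that preserve a backlog are standard tools; see \cite{Lin26} for a recent use. The potential function for Theorem~\ref{thm:srpt} follows Bansal, Chan and Pruhs \cite{BCP09} in comparing the numbers of jobs above each size.

\section{Preliminaries}\label{sec:prelim}

Let $s=1+\eps$. As is usual for algorithms such as Round Robin, we allow time sharing. A speed-$s$ schedule gives each job a rate of at most $s$, and the rates sum to at most $sm$. By McNaughton's rule \cite{McN59}, we may assume that the optimal unit-speed schedule \opt\ shares no machines and has finitely many preemptions. We treat simultaneous releases one at a time.

The \emph{size} of a job in a schedule is its remaining processing time. The \emph{volume} of a set of jobs is the sum of their sizes. The name of a schedule also denotes its total flow time. Let $B(t)$ be the number of jobs alive in \opt, so $\opt=\int B$. Let $P=\sum_jp_j\le\opt$, and write $z_+=\max\{z,0\}$.

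In Sections \ref{sec:prelim}--\ref{sec:deficit}, the notation $O(\cdot)$ hides factors that depend only on $m$. Fix an integer $K>6m$, and put
\[Q=K^2,\qquad M=Q+(m+1)K.\]
Our algorithm simulates two schedules. The first, \fast, is \srpt\ on one machine of speed $m$. This machine can imitate \opt, so $\fast\le\opt$ by \cite{Sch68}. Let $f_1\ge f_2\ge\cdots$ be the current sizes in \fast, padded with zeros, and let $T_l=\sum_{i>l}f_i$.

The second schedule, \plan, lists its jobs by non-increasing size. A new job is inserted after all jobs that are at least as large. For $l\ge0$, \emph{block $l$} consists of the ranks $lM+1,\dots,(l+1)M$, and the \emph{$l$-tail} consists of all ranks above $lM$. \emph{Positions} in a block or tail are counted from its start.

To run jobs \emph{longest-first} on some machines, go through the groups of equal size, starting with the largest. Give each group one machine per job, or all remaining machines if there are fewer, and share them equally within the group.

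Suppose the last nonempty block is block $l$ and has $n$ jobs. \plan\ acts as follows.
\begin{enumerate}
\item If $n\ge m$, let $\nu=\min\{m,\lfloor(n-Q)_+/K\rfloor\}$. Run the last $\nu$ jobs at rate $1$. Run the rest of the block longest-first on $m-\nu$ machines.
\item If $n<m$ and the block has volume less than $T_l$, run the last $m$ jobs of the list at rate $1$.
\item If $n<m$ and the block has volume $T_l$, run its jobs at rate $1$. Its largest jobs also share an additional rate $m-n$ equally.
\end{enumerate}
The additional processing in rule 3 is called \emph{excess}. All other processing is \emph{regular}. Only the excess prevents \plan\ from being a feasible schedule.

\begin{lemma}\label{lem:plan}
\plan\ is well defined and has the following properties.
\begin{enumerate}
\item[(a)] The list stays sorted, and the rank of a job never decreases.
\item[(b)] The $l$-tail has volume at most $T_l$. In particular, it is empty unless \fast\ has more than $l$ jobs, so $\plan\le M\cdot\opt$.
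\item[(c)] If rule 3 applies to block $l\ge1$, then $f_l$ is at least $M$ times the size of any job in that block.
\end{enumerate}
\end{lemma}
\begin{proof}
Each rule has total rate $m$, so the whole list has volume $T_0$. Hence rule 2 is used only when $l\ge1$, and then there are enough jobs for it. No rule lets a job become smaller than its successor. Completions therefore occur at the end of the list, which gives (a).

For (b), note that $T_l$ falls at rate at most $m$. A nonempty tail is processed at rate $m$, except for the last block under rule 2, where the inequality is strict.

Now consider the release of a job of size $p$. Let $c$ be the size at rank $lM$, taken to be $0$ if that rank is empty, and put $c=f_0=\infty$ for $l=0$. The volume of the $l$-tail grows by $\min\{p,c\}$, and $T_l$ grows by $\min\{p,f_l\}$. The only case to check is $f_l<\min\{p,c\}$. Then the new $T_l$ equals the old $T_{l-1}$. The new volume of the $l$-tail is at most the old volume of the $(l-1)$-tail, so (b) is preserved.

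Under rule 3, part (b) shows that $f_l=T_{l-1}-T_l$ is at least the volume of block $l-1$. This gives (c).
\end{proof}

\subsection{The Algorithm}

The algorithm \alg\ gives each job $1-\frac1K$ times its regular rate in \plan. It records the rest of the work in two \emph{accounts} per job.
\begin{itemize}
\item The \emph{debt} of $j$ receives deposits at $1-\frac1K$ times the excess rate of $j$. Its \emph{key} is its current balance.
\item The \emph{reserve} of $j$ receives deposits at $\frac1K$ times the rate of $j$ in \fast. Its key is $p_j/K$.
\end{itemize}
\emph{Serving} an account means processing its job and lowering its balance at the same rate. Job $j$ is thus complete once \plan\ and \fast\ have completed it and both of its accounts are empty.

Accounts are served from the remaining capacity, which we call the \emph{pool}. The pool is at least
\begin{equation}\label{eq:pool}
\eps m+m/K+(\text{total rate of deposits into debts}).
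\end{equation}
An account is \emph{open} if its job has rate at most $\frac12$ in \plan. An open account requests rate $\frac14$ if its balance is positive. Otherwise it requests its deposit rate, which is at most $m/K<\frac14$. The pool grants requests in order of increasing key until it runs out. Ties go to debts first, and then by job index. No job receives a rate above $1$, so \alg\ is feasible. Open debts receive no deposits and keep their relative order, and all rates are piecewise constant.

\begin{lemma}\label{lem:account}
Let $y>0$.
\begin{enumerate}
\item[(a)] At any time, the accounts with key below $y$ have total balance $O(y)$. Hence $O(1+\log(y'/y))$ debts have a balance in $[y,y']$, for any $y'\ge y$.
\item[(b)] Suppose that at time $t_0$ an account has key below $y$, its job is complete in \plan, and it will receive no more deposits. Then it empties within time $O(y/\eps)$. Between $t_0$ and that moment, \fast\ spends $O(Ky)$ time idle or running jobs $h$ with $p_h\ge Ky$.
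\end{enumerate}
\end{lemma}
\begin{proof}
Call a time \emph{saturated} if the whole pool goes to accounts with key below $y$. The pool is at most $2m$, and fewer than $4m$ accounts are not open. So at an unsaturated time, at most $12m$ accounts with key below $y$ have a positive balance. Each such balance is below $y$.

When a saturated period begins, only the $O(1)$ debts that were being served can cross below $y$. During the period no key crosses below $y$, and by \eqref{eq:pool} the total balance does not grow. This proves (a).

For (b), let $\Xi$ be the total balance of the reserves with key below $y$, plus the sum of $\min\{\text{balance},y\}$ over all debts. Our account is served at rate $\frac14$ for at most $4y$ time, and during that time $\Xi$ grows at rate at most $m$. All other times before it empties are saturated. At those times $\Xi$ falls at rate at least $\eps m$, by \eqref{eq:pool}. It falls at rate at least $m/K$ if \fast\ is idle or runs a job with $p_h\ge Ky$.

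A debt with balance at least $y$ is served only while our account has rate $\frac14$. So a debt that starts at $2y$ or more stays at least $y$. By (a), the net decrease of $\Xi$ is therefore $O(y)$. Both claims follow.
\end{proof}

\section{Total Flow Time}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The following lemma says that \plan\ needs excess only when \opt\ is behind \fast\ by nearly the same amount. We prove it in Section~\ref{sec:deficit}.

\begin{lemma}\label{lem:deficit}
For each job $j$ in some set, choose a time $t_j$ at which $j$ receives excess. Let $l_j$ be its block at that time, and let $e'_j$ be the excess it has received in that block by then. There are intervals $I_j$ ending at $t_j$ and numbers $\xi_j\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $l$, no time lies in more than $m$ intervals $I_j$ with $l_j=l$.
\item[(ii)] $\sum_j\xi_j=O(\opt/K)$.
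\item[(iii)] At time $t_j$, the jobs released during $I_j$ have volume at least $T_{l_j}+e'_j-\xi_j$ in \opt.
\end{enumerate}
\end{lemma}

Call $j$ \emph{overdue} if \plan\ has completed it and its debt exceeds $p_j/K$. The times at which $j$ is overdue form an interval $Z_j$. If nonempty, this interval starts when \plan\ completes $j$. Apply Lemma~\ref{lem:account}(b), with $y=2p_j/K$, to each reserve and to the last $p_j/K$ units of each debt. This gives
\begin{equation}\label{eq:start}
\alg\le(M+1)\opt+O\Big(\frac{P}{K\eps}\Big)+\sum_j|Z_j|.
\end{equation}

From now on we consider only jobs with $Z_j\ne\emptyset$. The total excess $e_j$ of such a job lies in $(p_j/K,p_j]$. Its \emph{class} $x_j$ is the power of two with $x_j\le e_j<2x_j$. Put $X_j=2mKx_j$. The \emph{weight} of a set of jobs is the sum of their classes, and the total weight is at most $P$.

While $j$ is overdue, its debt lies in $(x_j/K,2x_j)$. By Lemma~\ref{lem:account}, $|Z_j|=O(x_j/\eps)$, and at any time $O(\log K)$ jobs of each class are overdue. We will discard three sets of small weight and charge the rest of $\sum_j|Z_j|$ to the number of jobs alive in \opt\ and \fast.

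Among the times at which $j$ receives the middle third of its excess, let $t_j$ minimize $B(t)$. Apply Lemma~\ref{lem:deficit} to these times.

Suppose $j$ receives excess in block $l$ at some time up to $t_j$. Its size is then in $[x_j/3,2Kx_j)$, and it is a largest job of the block. So $T_l<X_j$. If $l\ge1$, Lemma~\ref{lem:plan}(c) gives $f_l\ge Mx_j/3>X_j$. Therefore
\begin{equation}\label{eq:index}
l\text{ is the number of jobs of size above $X_j$ in \fast.}
\end{equation}

\step{Paid Jobs} Call $j$ \emph{paid} if $B(t_j)>K$ or $\xi_j\ge x_j/6$. The times with $B>K$ have measure at most $\opt/K$. A job with $B(t_j)>K$ receives a third of its excess at such times. Together with (ii), this shows that the paid jobs have weight $O(\opt/K)$.

\step{Disturbed Jobs} Fix a class $x$ and let $X=2mKx$. Every job $h$ with $p_h>X$ causes three \emph{$x$-events}: its release, the moment its size in \fast\ reaches $X$, and its completion in \plan. Summing a geometric series for each $h$ gives
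\[\sum_xx\cdot(\text{number of $x$-events})=O(P/K).\]
Within a \emph{gap} between consecutive $x$-events, the number in \eqref{eq:index} is constant. This has the following consequence.
\begin{quote}
($\ast$) Fix a gap and a time $t$. Fewer than $m$ jobs $j$ of class $x$ are alive in \plan\ at time $t$ and received excess in that gap by time $\min\{t,t_j\}$.
\end{quote}
Indeed, choose one such moment for each of these jobs. At the latest of the chosen moments they all lie in the same tail, by Lemma~\ref{lem:plan}(a), and this tail has fewer than $m$ jobs.

Call $j$ \emph{disturbed} if an $x_j$-event occurs after $j$ first receives excess and before $Z_j$ ends, or if one occurs in $I_j$. In the first case, charge $j$ to the first such event. At that time $j$ is either overdue or counted by ($\ast$), so each event is charged $O(\log K)$ times. Otherwise charge $j$ to the last $x_j$-event before $t_j$. This event lies in $I_j$ and determines $l_j$ by \eqref{eq:index}, so by (i) it is charged at most $m$ times. The disturbed jobs therefore have weight $O(P\log K/K)$.

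\step{Covered Time} Now consider only jobs that are neither paid nor disturbed. For a class $x$, let $W_x$ be the volume in \fast\ of the jobs of size at most $X$. Let $W^*_x$ be the volume in \opt\ of the jobs with $p_h\le X$.

Let $j$ have class $x$. By \eqref{eq:index}, all its excess up to $t_j$ was received in block $l_j$, so $e'_j\ge x/3$. Also $T_{l_j}=W_x$ at time $t_j$, and every job released during $I_j$ has $p_h\le X$. Hence (iii) gives
\[W^*_x(t_j)-W_x(t_j)\ge x/6.\]
From $t_j$ until $Z_j$ ends there is no $x$-event, so releases change both volumes equally. Their difference can fall only when $W_x=0$, and then at rate at most $m$.

Let $u_j$ be the first time at which the set
\[E_j=\{t\in[t_j,u_j]:W_x(t)=0\}\]
has measure $x/(12m)$. Call $j$ \emph{covered} from $t_j$ until $u_j$ or the end of $Z_j$, whichever comes first. While $j$ is covered, $W^*_x\ge x/12$.

At any time, $O(B\log K)$ classes satisfy $W^*_x\ge x/12$. To see this, note that for such a class \opt\ either has a job of size in $[x,X]$, or has volume at least $x/12$ in jobs of size below $x$. A job serves $O(\log K)$ classes in the first way. The second way serves at most $24B$ classes, since $\sum_{x>b}b/x\le2$ for each size $b$.

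A covered job is overdue or is counted by ($\ast$). Consequently,
\begin{equation}\label{eq:covered}
O(B(t)\log^2K)\text{ jobs are covered at time $t$.}
\end{equation}
Covered time thus contributes $O(\log^2K)\,\opt$ to \eqref{eq:start}.

\step{Uncovered Time} Let $\U_0$ be the set of remaining jobs for which $u_j$ precedes the end of $Z_j$. It remains to bound the time they spend overdue after $u_j$. We show that if many such jobs pile up, then the sets $E_j$ of the small ones speed up the service of the large ones.

No time lies in more than $O(K\log^2K)$ of the sets $E_j$ with $j\in\U_0$. Indeed, all the jobs concerned are covered at the latest of their times $t_j$. At that time $B\le K$, so \eqref{eq:covered} applies.

Let $H_j$ be the smallest job of size above $X_j$ in \fast, or $\bot$ if there is none. It does not change between $t_j$ and the end of $Z_j$. Throughout $E_j$, \fast\ runs $H_j$, or is idle if $H_j=\bot$.

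Say that $q$ is \emph{above} $j$ if $H_q=H_j$, $p_q>X_j$, and $q$ is overdue at time $u_j$. For an integer $G$ chosen below, define
\[\U_{i+1}=\{j\in\U_i:\text{at least $G$ jobs of $\U_i$ are above $j$}\}.\]
The completion in \plan\ of a job $q$ with $p_q>X_j$ is an $x_j$-event. So if $q$ is overdue at some time between $t_j$ and the end of $Z_j$, then it has been overdue since $t_j$.

Let $S_q$ be the set of times in $Z_q$ at which \fast\ is idle or runs $H_q$. If $q$ is above $j$, then $E_j\subseteq S_q$ by the last observation. If $H_q\ne\bot$, its processing time exceeds $X_q\ge2Kx_q$. So Lemma~\ref{lem:account}(b), with $y=2x_q$, gives $|S_q|=O(Kx_q)$. Double counting now yields
\[G\sum_{j\in\U_{i+1}}\frac{x_j}{12m}
\le\sum_{q\in\U_i}\sum_{j\in\U_0}|E_j\cap S_q|
=O(K^2\log^2K)\sum_{q\in\U_i}x_q.\]
For a suitable $G=O(K^2\log^2K)$, the weight at least halves from $\U_i$ to $\U_{i+1}$. With $d=\lceil\log_2K\rceil$, the set $\U_d$ has weight at most $P/K$, and we discard it.

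Fix $i<d$, a time $t$, and a value $H$. Consider the jobs $q\in\U_i\setminus\U_{i+1}$ that have $H_q=H$ and $u_q<t$ and are overdue at $t$. Let $j$ be one of smallest class. Those with $p_q>X_j$ are above $j$, so there are fewer than $G$ of them. The others have debts in $(x_j/K,X_j]$, so there are $O(\log K)$ of them.

The value $H$ is either $\bot$ or a job alive in \fast\ at time $t$. Whenever some job is overdue, \alg\ works at total rate at least $\frac14$, so such times have measure at most $4P$. Summing over $i$ and $H$ and integrating over $t$ gives a contribution of
\[O(G\log K)(\fast+4P)=O(K^2\log^3K)\,\opt.\]

\final\ The discarded jobs have weight $O(\opt\log K/K)$, and each has $|Z_j|=O(x_j/\eps)$. So \eqref{eq:start} becomes
\[\alg=O\Big(K^2\log^3K+\frac{\log K}{K\eps}\Big)\opt.\]
Taking $K=6m+\lceil(\eps\log^2\frac1\eps)^{-1/3}\rceil$ proves Theorem~\ref{thm:main}.\qed

\section{Proof of Lemma~\ref{lem:deficit}}\label{sec:deficit}

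Fix $j$ and put $l=l_j$. The jobs in the $l$-tail at time $t_j$ are the \emph{members}. There are fewer than $m$ of them, and $j$ is one. We compare the work done on the members by \plan\ with the work done on corresponding jobs by \opt.

A release adds at most one job to the tail: either the new job, or the job that had rank $lM$. So each member entered the tail at the release of a distinct job, its \emph{partner}. The partner's processing time is at least the member's size on entry.

For $t\le t_j$, let $k(t)$ be the number of members that have entered, and let $n(t)$ be the number of jobs in the tail. Put $\nu(t)=\min\{m,\lfloor(n(t)-Q)_+/K\rfloor\}$.

\begin{lemma}\label{lem:members}
At each time up to $t_j$, the members in the tail are strictly larger than its other jobs. Their total regular rate is $\min\{k,m-\nu\}$.
\end{lemma}
\begin{proof}
The other jobs are complete by $t_j$. By Lemma~\ref{lem:plan}(a), they therefore follow the members in the list, and the members are always in positions below $m$.

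Suppose the last member has the same size as its successor. No new job is inserted between two jobs of equal size. Also, all three rules give equal rates to equal jobs in the first $m$ positions of a block. So the two jobs remain equal until $t_j$, which is a contradiction.

The rate now follows from the rules. It is $k$ if $n<m$, it is $\min\{k,m-\nu\}$ by rule 1 if $m\le n\le M$, and it is $0$ if $n>M$.
\end{proof}

Let $I_j$ begin at the first entry of a member. If the tail had more than $Q$ jobs just before that entry, let $I_j$ begin instead at the last earlier release that raised $n$ above $Q$.

To prove (i), suppose $I_j$ and $I_{j'}$ intersect, $l_j=l_{j'}$, and $t_j\le t_{j'}$. Then $t_j\in I_{j'}$. The tail has fewer than $m$ jobs at $t_j$, so it contains a member for $j'$. Since $j$ is a largest job of the tail at $t_j$, Lemma~\ref{lem:members} shows that $j$ is a member for $j'$. Taking the latest $t_{j'}$ gives (i). The $l_j$-tail is nonempty throughout $I_j$, so (i) and Lemma~\ref{lem:plan}(b) also give
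\begin{equation}\label{eq:lengths}
\sum_j|I_j|\le m\cdot\fast\le m\cdot\opt.
\end{equation}

For $\sigma\in\{0,\dots,K-1\}$, define
\[\theta_\sigma(t)=Q+K(m-k(t))+\sigma,\qquad A_\sigma=\{t\in I_j:n(t)>\theta_\sigma(t)\}.\]
We have $\nu\ge m-k$ on $A_\sigma$, and $\nu\le m-k$ on the rest of $I_j$. Hence, for every $\sigma$,
\begin{equation}\label{eq:blocked}
\int_{I_j}\big(k-\min\{k,m-\nu\}\big)=\int_{A_\sigma}(\nu-m+k).
\end{equation}

Let $V_\sigma$ be the volume of the tail in positions after $\theta_\sigma$. It is zero just before $I_j$ and at $t_j$. Since $\theta_\sigma<M$, the rules process it at rate at least $\nu$ whenever $n\ge\theta_\sigma+m$. Thus $\int_{A_\sigma}\nu$ is at most the sum of the upward jumps of $V_\sigma$, plus $m$ times the measure of $\{0<n-\theta_\sigma<m\}$. Averaged over $\sigma$, the last term is at most $m^2|I_j|/K$.

The jumps are of three kinds. Let $\rho(t)\le k(t)$ be the total rate of the partners in \opt.

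First, $V_\sigma$ jumps when a member enters. At most $K+1$ jobs then cross the threshold, and none is larger than the job in position $Q+1$. At least $Q-m$ non-members are as large as that job, and \plan\ completes them within $I_j$. Its size is therefore at most $m|I_j|/(Q-m)$. These jumps total $O(|I_j|/K)$.

Every other jump occurs at the release of a non-partner $h$, at a time in $A_\sigma$. It is at most $p_h$. It is also at most the size of the job in position $\theta_\sigma+1$ just after the release; call this job the \emph{witness}. The jump is of the second kind if \opt\ completes $h$ by the end of the component of $A_\sigma$ that contains $r_h$. These jumps total at most $\int_{A_\sigma}(m-\rho)$.

The remaining jumps are of the third kind. Let $\Lambda_j$ be their sum over all $\sigma$. Average \eqref{eq:blocked} over $\sigma$ and use $k-\rho\ge0$ to obtain
\[\int_{I_j}\min\{k,m-\nu\}\ge\int_{I_j}\rho-\xi_j,
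\qquad\text{where }\xi_j=\frac{O(|I_j|)+\Lambda_j}{K}.\]
The partners' processing times sum to at least the members' sizes on entry. The latter sum is at least $\int_{I_j}\min\{k,m-\nu\}+e'_j+T_l(t_j)$, because the members have volume $T_l$ at $t_j$. Subtracting the work $\int_{I_j}\rho$ done by \opt\ proves (iii).

For (ii), fix a job $h$ with completion time $C^*_h$ in \opt, and consider a jump of the third kind that it causes. Thresholds never increase and positions never decrease, so \plan\ completes the witness by the end of the component. It therefore completes the witness within $[r_h,C^*_h]$.

For a fixed $j$, different values of $\sigma$ give different witnesses, all in block $l_j$. By (i), each job is thus a witness for $h$ at most $m$ times. \plan\ does at most $m(C^*_h-r_h)$ work in $[r_h,C^*_h]$, so these jumps total at most $m^2(C^*_h-r_h)$. Hence $\sum_j\Lambda_j\le m^2\opt$. Together with \eqref{eq:lengths}, this proves (ii).\qed

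\section{Lower Bounds}

In this section we prove Theorem~\ref{thm:lower}. Put
\[h=\frac1{20\eps},\qquad q=\lfloor m/2\rfloor,\qquad a=q/m\in[\tfrac13,\tfrac12].\]
Fix an integer $N\ge1$ and a probability $\pi$.

A \emph{phase} of scale $L$ lasts $(h+2-a)L$ time. At its time $0$, release $q$ \emph{large} jobs of size $L$. Let $\eta=(1-a)L/N$, and release $m$ \emph{small} jobs of size $\eta$ at each time $0,\eta,\dots,(N-1)\eta$. The phase then continues in one of two ways, chosen independently of all other phases.
\begin{itemize}
\item[A.] With probability $\pi$, start a \emph{stream} of length $hL$ at time $(1-a)L$. When it ends, release $m-q$ jobs of size $L$.
\item[B.] Otherwise, start the stream at time $L$. When it ends, release $m$ jobs of size $(1-a)L$.
\end{itemize}
Each stream is tiled by phases of one scale $L'\le\eta/2$. At depth $d=\lceil h\rceil$, it is tiled instead by batches of $m$ equal jobs of size at most $\eta/2$, each batch lasting as long as its job size. The instance is a single phase of depth $1$. Let $D$ be its duration.

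\step{The Offline Schedule} In case A, run the small jobs on release, and run the large jobs in the last $L$ time units of the phase. In case B, run the large jobs on $q$ machines. Share the other machines among the small jobs, one batch after another, so that all of them are complete at time $L$. Handle streams recursively, and run the final jobs of a phase on release.

This schedule never idles, and within a stream it runs only jobs of that stream. So the jobs released in the first $t$ time units of a stream need at least $mt$ processing. At any time the schedule holds at most $m(N+1)$ jobs, plus $q$ for each enclosing stream of case A. Its expected cost is therefore at most $m(N+1+\pi d)D$.

\step{The Online Schedule} Consider a deterministic online algorithm of speed $s$. Let $V(x)$ be its volume of jobs with $p_j\le x$. It has at least $\int_0^\infty V(x)x^{-2}\,dx$ jobs alive. During a stream, $V(x)$ falls by at most $\eps mhL=mL/20$ for each $x\ge\eta$.

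Let $y$ be the volume of a phase's small jobs at its time $(1-a)L$. This does not depend on whether case A or B is chosen for that phase.

If $y\ge mL/10$ and case A occurs, then $V(x)\ge mL/20$ for $x\ge\eta$ throughout the stream. The range $[\eta,2\eta]$ then contributes at least $mN/40$ to the integral.

If $y<mL/10$ and case B occurs, then the large jobs receive at most $\eps mL+y$ processing by time $(1-a)L$. They receive at most $sqaL$ more by time $L$. Their remaining volume is then at least
\[mL\big(a(1-a)-\tfrac1{10}-\tfrac54\eps\big)\ge mL/10.\]
So throughout the stream, the range $[L,2L]$ contributes at least $m/40$.

Nested phases use disjoint ranges of $x$, so their contributions add. The streams of depths $1,\dots,d$ have total length at least $D\sum_{i=1}^d(\frac h{h+2})^i=\Omega(hD)$.

\final\ Take $N=\lceil\sqrt h\rceil\ge2$ and $\pi=1/N$. Whatever the value of $y$, each stream contributes at least $m/80$ per unit time in expectation. The expected online cost is $\Omega(mhD)$, while the expected offline cost is $O(m\sqrt h\,D)$. Yao's principle gives the bound $\Omega(\eps^{-1/2})$.

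For \srpt, take $N=1$ and $\pi=0$. The large jobs cannot start before a small job is complete, which takes at least $\eta/s$ time. At time $L$ they therefore have volume at least $q(\eta-\eps L)\ge mL/10$. So \srpt\ pays $\Omega(mhD)$, while the offline cost is $O(mD)$. This proves Theorem~\ref{thm:lower}.\qed

\section{SRPT on Any Number of Machines}

In this section we prove Theorem~\ref{thm:srpt}. We count jobs in units of $m$. At time $t$, \srpt\ runs $u$ jobs and keeps $w$ waiting, while \opt\ runs $v$ jobs and keeps $w^*$ waiting. Thus $u,v\le1$, and $u=1$ if $w>0$. Let $\delta(y)$ be the number of jobs of size above $y$ in \srpt\ minus the corresponding number in \opt.

Fix $0\le\alpha\le\theta$, put $\beta=\alpha+\eps^2/s$, and fix $0\le\mu\le\beta$. Assume that
\begin{equation}\label{eq:params}
\frac{(\eps+\alpha)^2}{2s}+\theta-\alpha-\eps\mu\le\beta,
\qquad
\frac1{2s}+\frac{s\mu^2}2-\theta+\frac{\theta^2}2\le\beta.
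\end{equation}
We use the potential function
\[\Phi(t)=\max_\psi\int_0^\infty\big(\psi(y)\delta(y)-\tfrac12\psi(y)^2\big)\,dy.\]
The maximum is over step functions $\psi\ge0$ with $\psi(y')\le\psi(y)+\theta$ whenever $y<y'$.

\step{Job Arrival and Completion} Neither event changes $\delta$. So $\Phi$ is continuous, and it is zero at the beginning and at the end.

\step{Running Condition} We show that at almost every time,
\begin{equation}\label{eq:running}
Y:=\eps(w-w^*)+\Phi'+\mu(v-su)\le\alpha w^*+\beta v.
\end{equation}

Consider an open time interval in which the running jobs and the order of all sizes are fixed. List the jobs of both schedules together by increasing size. Let $\delta_0=u+w-v-w^*$. Obtain $\delta_k$ from $\delta_{k-1}$ by subtracting $1/m$ if the $k$th job belongs to \srpt, and by adding $1/m$ otherwise. The last value is $0$.

We may take $\psi$ to have a constant value $\psi_k$ between consecutive sizes, with last value $0$. Among the maximizers, choose one that minimizes $\sum_k(\psi_k-\delta_k)^2$. Then no single $\psi_k$ can feasibly be moved toward $\delta_k$. This has two consequences.

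First, the value $\psi_0$ can always be raised, so $\psi_0\ge\delta_0$. If $\psi_0>\max\{\delta_0,0\}$, it cannot be lowered, so some $\psi_k$ equals $\psi_0+\theta$.

Second, two unequal neighbors $\psi_{k-1},\psi_k$ can always be moved toward each other. So the step from $\psi_{k-1}$ to $\psi_k$ lies inside the step from $\delta_{k-1}$ to $\delta_k$ and has the same direction.

Lay the jobs out in order along an axis, giving each a segment of length $1/m$. Interpolate $\delta$ linearly. On the $k$th segment, let $\psi$ be the value between $\psi_{k-1}$ and $\psi_k$ that is nearest to $\delta$. Then $\psi$ is continuous and never rises by more than $\theta$. It equals $\delta$ wherever it is not locally constant. In particular, $\psi\delta-\psi^2/2$ has derivative $\psi\delta'$ along the axis.

On our time interval, $\Phi$ is a maximum of affine functions of $t$. Wherever it is differentiable, its derivative is that of any maximizing function. Hence
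\[\Phi'=\int_{R^*}\psi-s\int_R\psi,\]
where $R$ and $R^*$ are the unions of the segments of the jobs run by \srpt\ and by \opt.

Let $\tau_1$ be the right end of $R$ if $w>0$, and the end of the axis otherwise. All \srpt\ segments before $\tau_1$ are in $R$. Let $h$ be the minimum of $\psi$ on $[0,\tau_1]$, first attained at $\tau_0$. Define
\[\eta=\delta_0-h,\qquad x=\psi_0-h\ge\eta_+,\qquad\lambda=|R^*\cap[0,\tau_0]|.\]
Since $\psi$ falls only on \srpt\ segments, $x\le u$. Either $h=0$ or $u=1$, so $h(v-su)\le-\eps h$. With $E_z=\{\psi>h+z\}$, we get
\begin{equation}\label{eq:levels}
Y\le\eps(\eta-u+v)+\mu(v-su)+\int_0^\infty\big(|R^*\cap E_z|-s|R\cap E_z|\big)\,dz.
\end{equation}
At every endpoint of a component of $E_z$, other than $0$, we have $\delta=h+z$. Call a component \emph{early} if it lies in $[0,\tau_1]$, and \emph{late} otherwise.

\step{Late Components} These exist only if $w>0$ and $z<\theta$. They lie after $\tau_0$, so they contribute at most $v-\lambda$ to the integrand in \eqref{eq:levels}.

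Suppose the first of them starts after a length $\rho$ of \srpt\ segments. Then it starts after a length $\rho+z-\eta$ of \opt\ segments, and it contains a length $(1-\rho)_+$ of $R$. So the late components also contribute at most $w^*+\eta'$, where $\eta'=\eta-1+v$. Integrating over $z<\theta$ and mixing the two bounds shows that their total is at most
\[(\theta-\alpha)(v-\lambda)+\alpha(w^*+\eta')_+.\]

\step{Early Components} An early component that avoids $0$ contains equal lengths of \srpt\ and \opt\ segments. It therefore contributes at most $-\eps$ times its \srpt\ length.

For $z<x$, the component containing $0$ has some \srpt\ length $\rho\ge x-z$. Its \opt\ length is $\rho+z-\eta$. It contributes at most $\min\{\lambda,\rho+z-\eta\}-s\rho$, which decreases in $\rho$. There are two cases.

In Case I, $x=\eta_+$. The last bound is then at most $-s(x-z)$, so the early total is at most $-sx^2/2$.

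In Case II, $x>\eta_+$. Then $\psi$ reaches $h+N$, where $N=x+\theta$. It does so before $\tau_0$, and without first falling below $\psi_0$. Thus $N\le u$, and $\rho\ge N-z$ for $z<x$. For $x<z<N$, the component containing this peak has \srpt\ length at least $N-z$. With $g=\min\{\lambda,N-\eta\}\le v$, the early total is at most
\[A(g)=xg-\tfrac s2x^2-sx\theta-\tfrac\eps2\theta^2.\]
We will use the inequality
\begin{equation}\label{eq:A}
A(v)+\mu(v-su)\le(N-\theta)v+\tfrac12\theta^2-\tfrac s2N^2+\mu(v-sN)\le\beta v.
\end{equation}
Its last step is linear in $v$. It holds at $v=0$ because $N\ge\theta$. It holds at $v=1$ by maximizing over $N$ and using the second condition in \eqref{eq:params}.

\step{Combining the Bounds} If $w=0$, then $\eta-u+v=-w^*\le0$ and there are no late components. Inequality \eqref{eq:running} follows from $\mu\le\beta$ in Case I, and from \eqref{eq:A} in Case II.

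If $w>0$, then $u=1$ and
\[Y-\alpha w^*\le(\eps+\alpha)\eta'_++(\theta-\alpha)(v-\lambda)+\mu(v-s)+(\text{early total}).\]
Since $\eta\le x\le1$, we have $\eta'_+\le(x-1+v)_+\le vx$. In Case I, and in Case II with $g\le\theta$, the early total is at most $-sx^2/2$. The right side is then at most
\[v\big((\eps+\alpha)x-\tfrac s2x^2+\theta-\alpha-\eps\mu\big)\le\beta v,\]
by the first condition in \eqref{eq:params}.

In Case II with $g>\theta$, use $\lambda\ge g$ and $\eta\le N-g$ to bound the right side by
\[(\eps+\alpha)(N-g-1+v)_++(\theta-\alpha)(v-g)+\mu(v-s)+A(g).\]
This is convex in $g\in[\theta,v]$. At $g=\theta$ it is at most $\beta v$ by the previous calculation. At $g=v$ it is at most $\beta v$ by \eqref{eq:A}. This proves \eqref{eq:running}.

\final\ Integrate \eqref{eq:running} over time, using $m\int v=sm\int u=P$. We obtain
\[\srpt=\frac Ps+m\!\int\! w
\le\Big(\frac1s+\frac\beta\eps\Big)P+\Big(1+\frac\alpha\eps\Big)m\!\int\! w^*
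=\Big(1+\frac\alpha\eps\Big)\opt.\]

For $s\le1.9$, take $\alpha=0.2$, $\mu=0$ and $\theta=0.38/s$. The first condition in \eqref{eq:params} reduces to $0.2\eps+\eps^2/2\le0.4\eps+\eps^2$. The left side of the second is at most $0.1922$. This gives the ratio $1+\frac1{5\eps}$.

For $s=1.53$, take $\alpha=0$, $\mu=0.18$ and $\theta=0.187$. The two left sides in \eqref{eq:params} are below $0.1834$ and $0.1821$, while $\beta>0.1835$. This gives the ratio $1$.

For $s>1.53$, apply the last result against an optimal schedule of speed $s/1.53$, whose cost is at most \opt. This proves Theorem~\ref{thm:srpt}.\qed

\section{Conclusion}

On any fixed number $m\ge2$ of machines, \srpt\ has ratio $\Theta(1/\eps)$ at speed $1+\eps$, and another online algorithm does polynomially better. We have not determined the optimal exponent of $1/\eps$, which lies between $\frac12$ and $\frac23$. We also have not obtained a ratio $o(1/\eps)$ with a constant independent of $m$. The least speed that permits a ratio of $1$ remains open, and is now known to be at most $1.53$.

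\end{document}
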